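# A short proof that semi-hyperbolic rational maps are rare

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Aspenberg's theorem that semi-hyperbolic rational maps of degree $d\ge2$ form a set of Lebesgue measure zero. Apart from Mañé's classical theorem on expanding sets, the proof uses only Montel's theorem and basic analysis.

## 1. Introduction

Fix $d\ge 2$ and let $\mathrm{Rat}_d\subset\mathbb P^{2d+1}$ be the manifold of rational maps of degree $d$. Null sets and density points are defined in charts, and do not depend on the chart.

A compact set $K$ with $f(K)\subset K$ is *expanding* if there are $C>0$ and $\lambda>1$ such that $\|(f^n)'(z)\|\ge C\lambda^n$ for all $z\in K$ and $n\ge0$, in the spherical metric. When $K\subset\mathbb C$ we may use the Euclidean metric instead. An expanding set lies in the Julia set $J(f)$ and contains no critical point. The map $f$ is *hyperbolic* if $J(f)$ is expanding.

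As in [2], we call $f$ *semi-hyperbolic* if it is not hyperbolic, has no parabolic cycle, and $c\notin\omega(c)$ for every critical point $c\in J(f)$.

**Theorem A** (Aspenberg [2]). *The semi-hyperbolic maps form a null set in $\mathrm{Rat}_d$.*

We deduce this from a statement about one critical point, with no hypothesis on the others.

**Theorem B.** *The maps having a critical value in an expanding set form a null set in $\mathrm{Rat}_d$.*

The deduction uses the following theorem, which [2] uses at the same point. It is not needed for Theorem B.

**Mañé's theorem** ([9]; see also [12]). *Let $K\subset J(f)$ be compact, with $f(K)\subset K$. Suppose that $K$ contains no critical point and no parabolic periodic point, and is disjoint from $\omega(c)$ for every recurrent critical point $c$. Then $K$ is expanding.*

Only critical points in $J(f)$ matter here, since a recurrent critical point in the Fatou set is periodic.

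### Previous results

Sands [11] proved the analogue of Theorem A for real quadratic maps, and Rivera-Letelier [10] for unicritical polynomials. Aspenberg [1] treated rational Misiurewicz maps, and Aspenberg and Graczyk [3] proved Theorem A for $d=2$.

The only proof for all $d$ that I know is the one in [2]. Besides Mañé's theorem, it invokes:

- holomorphic motions and results on invariant line fields;
- Levin's transversality theorem [7];
- the distortion lemma of [1] for Whitney discs in parameter space;
- an induction on the number of critical points in $J(f)$, whose base case is the main theorem of [1].

### What is new

The contribution is the proof, which quotes none of the items on this list. One rescaling lemma (Lemma 1) replaces the distortion theory and the induction. It needs only an upper bound on perturbed orbits, and it shows that a certain linear functional vanishes at a density point. Lemma 2 shows that this functional cannot vanish.

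Lemma 2 is a special case of [7, Theorem 1], but we prove it in full. A second use of Lemma 1 and a comparison of arguments at one point finish its proof, without rational approximation or any classification of Lattès maps.

Several ideas are borrowed. The choice of critical point and the use of density points come from [2]. Rescaling parameters by the derivative along the critical orbit goes back to Tan Lei [13]; see also [10, 4]. The function $\varphi$ of Section 3 and its equation (3) come from the work of Levin [6, 7] and Makienko [8]. The passage from (3) to (4) is Thurston's contraction argument [5].

## 2. Rescaling at a density point

**Lemma 1.** *Let $f_a\in\mathrm{Rat}_d$ and $v(a)\in\mathbb C$ depend holomorphically on $a$ near $0\in\mathbb C^N$. Suppose that $v=v(0)$ lies in an expanding set $K\subset\mathbb C$ of $f=f_0$. Put*
$$\xi_n(a)=f_a^n(v(a)),\qquad D_n=(f^n)'(v).$$
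*Let $B\subset\hat{\mathbb C}$ be nonempty and open. If $0$ is a density point of*
$$E=\{a:\ \xi_n(a)\notin B\text{ for all }n\ge0\},$$
*then the differentials $d\xi_n(0)/D_n$ tend to $0$.*

*Proof.* We first show that the functions $g_n(t)=\xi_n(t/D_n)$ are uniformly bounded on a fixed ball.

Write $v_j=f^j(v)$ and $e_j=\xi_j(a)-v_j$. The compact set $K$ contains no pole of $f$. So Taylor's formula gives $M\ge1$ such that, for $|a|\le1/M$, we have $|e_0|\le M|a|$ and
$$|e_{j+1}|\le|f'(v_j)|\,|e_j|+M\big(|a|+|e_j|^2\big)\quad\text{whenever }|e_j|\le 1/M.\tag{1}$$
Expansion gives $|D_j|\le C^{-1}\lambda^{j-n}|D_n|$ for $j\le n$. After enlarging $M$, we therefore have, for all $n$,
$$\sum_{j\ge0}\frac1{|D_j|}\le M,\qquad \sum_{j<n}\frac{|D_j|^2}{|D_{j+1}|}\le M|D_n|,\qquad \max_{j\le n}|D_j|\le M|D_n|.$$

Put $A=2M^2$ and $\rho=A^{-2}$. Suppose $|D_n||a|\le\rho$, so that $|a|\le M\rho\le 1/M$. We claim that
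$$|e_k|\le A|D_k||a|\qquad(0\le k\le n).\tag{2}$$
If this holds for all $j<k$, then $|e_j|\le AM\rho\le1/M$ for those $j$. Dividing (1) by $|D_{j+1}|$ and summing gives
$$\frac{|e_k|}{|D_k|}\le M|a|+M\sum_{j<k}\frac{|a|+A^2|D_j|^2|a|^2}{|D_{j+1}|}\le M^2|a|\,(1+A^2\rho)=A|a|.$$
This proves (2). Hence $|g_n(t)-v_n|\le A\rho$ on the ball $|t|<\rho$, and the $g_n$ form a normal family there.

Let $g$ be the limit of a subsequence, and fix $|t|<\rho$. Since $0$ is a density point of $E$ and $|D_n|\to\infty$, there are $t_n\to t$ with $a_n=t_n/D_n\in E$. For every $m\ge0$, taking limits along the subsequence,
$$f^m(g(t))=\lim f_{a_n}^m(g_n(t_n))=\lim\xi_{n+m}(a_n)\notin B.$$
So the iterates of $f$ omit $B$ on the image of $g$. If $g$ were nonconstant, this image would be a neighbourhood of $g(0)\in K\subset J(f)$, contrary to Montel's theorem. Thus every subsequential limit is constant, and $d\xi_n(0)/D_n=dg_n(0)\to0$. ∎

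For the constant family $f_a=f$ with $v(a)=v+a$, we have $\xi_n'(0)/D_n=1$. This gives:

**Corollary.** *No point of an expanding set $K\subset\mathbb C$ is a density point of the set of points whose orbits avoid a given nonempty open set.*

## 3. Transversality

Write $f=P/Q\in\mathrm{Rat}_d$ with $P,Q$ coprime, and let
$$T=\{R/Q^2:\ R\text{ a polynomial of degree at most }2d\}.$$
Every $u\in T$ is the velocity at $f$ of a holomorphic curve in $\mathrm{Rat}_d$. Indeed, for polynomials $P_1,Q_1$ of degree at most $d$, the curve $(P+sP_1)/(Q+sQ_1)$ has velocity $(P_1Q-PQ_1)/Q^2$ at $s=0$. This defines a linear map $\mathbb C^{2d+2}\to T$ with kernel $\mathbb C\cdot(P,Q)$. It is onto because $\dim T=2d+1$.

**Lemma 2.** *Let $c\in\mathbb C$ be a critical point of $f$ with infinite orbit. Suppose that $v=f(c)$ lies in an expanding set $K\subset\mathbb C$, and put $D_n=(f^n)'(v)$. Then*
$$L(u)=\sum_{n\ge0}\frac{u(f^n(c))}{D_n}$$
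*is nonzero for some $u\in T$.*

*Proof.* The series converges because $Q$ has no zero on $K\cup\{c\}$. Suppose that $L=0$ on $T$. Put $v_n=f^n(v)$ and
$$\varphi(y)=\sum_{n\ge0}\frac1{D_n\,(y-v_n)}.$$
Since $\sum1/|D_n|<\infty$, this series converges absolutely almost everywhere and in $L^1_{\rm loc}(\mathbb C)$, and $\varphi$ is holomorphic off $K$. The functions $1$ and $f$ lie in $T$, so $\sum1/D_n=\sum v_n/D_n=0$. Hence $\varphi(y)=O(|y|^{-3})$ at infinity, and $\varphi\in L^1(\mathbb C)$.

*Step 1: invariance of $\varphi$.* Almost every $y\in\mathbb C$ has $d$ distinct preimages, all finite, with the series for $\varphi$ converging absolutely at $y$ and at each preimage. For such a $y$, consider
$$u(z)=\frac1{y-f(z)}-\sum_{f(x)=y}\frac{1}{f'(x)^2}\,\frac{f'(z)}{x-z}.$$
The poles at the points $x$ cancel. Also, $Q^2f'$ is a polynomial of degree less than $2d$, and $1/(y-f)$ is bounded near $\infty$. So $Q^2u$ is a polynomial of degree at most $2d$; that is, $u\in T$.

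We have $f'(c)=0$, and $f'(f^n(c))/D_n=1/D_{n-1}$ for $n\ge1$. The equation $L(u)=0$ therefore reads
$$\varphi(y)=\sum_{f(x)=y}\frac{\varphi(x)}{f'(x)^2}.\tag{3}$$
Integrating with respect to area and changing variables,
$$\int|\varphi|\le\int\sum_{f(x)=y}\frac{|\varphi(x)|}{|f'(x)|^2}=\int|\varphi|<\infty.$$
So for almost every $y$ the triangle inequality in (3) is an equality, and each summand is a nonnegative real multiple of $\varphi(y)$. Iterating, for all $k\ge0$,
$$\varphi(x)\in[0,\infty)\cdot\varphi(f^k(x))\,(f^k)'(x)^2\qquad\text{for almost every }x.\tag{4}$$

*Step 2: $\varphi$ behaves like a simple pole at each $v_n$.* Let $\mathbb D$ be the unit disc. As $r\to0^+$,
$$r\,\varphi(v_n+r\zeta)\longrightarrow\frac1{D_n\zeta}\qquad\text{in }L^1(\mathbb D).\tag{5}$$
Indeed, the $j$-th term on the left is $1/(D_j(\zeta-b_j))$, where $b_j=(v_j-v_n)/r$. The points $v_j$ are distinct, so $b_j\to\infty$ for $j\ne n$. The $L^1(\mathbb D)$ norm of $1/(\zeta-b)$ is bounded in $b$ and tends to $0$ as $b\to\infty$. Dominated convergence for the sum over $j$ gives (5).

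*Step 3: $\varphi$ is not identically zero near $c$.* Let $B$ be a disc about $c$ disjoint from $K$. If $\varphi\equiv0$ on $B$, then by (4) the orbit of almost every point of $\{\varphi\ne0\}$ avoids $B$. But by (5), $v$ is a density point of $\{\varphi\neq0\}$. This contradicts the Corollary. So the holomorphic function $\varphi|_B$ is not identically zero.

*Step 4: some $f^k$ maps a point $x\in B$ to some $v_n$, with $(f^k)'(x)\ne0$.* Let $\mathcal O=\{v_0,v_1,\dots\}$. The map $f$ is injective on $\mathcal O$ and has no critical point there. Since $d\ge2$, each $v_n$ has a preimage $y_n\notin\mathcal O$, and the $y_n$ are distinct. As $c\in J(f)$, Montel's theorem shows that all but at most two of the $y_n$ lie in $\bigcup_{j\ge0}f^j(B)$.

There are finitely many critical points. So we can choose such an $n$ for which no critical orbit first enters $\mathcal O$ at $v_n$. Take $x\in B$ and $k\ge1$ with $f^{k-1}(x)=y_n$. The orbits of $x,f(x),\dots,f^{k-1}(x)$ all first enter $\mathcal O$ at $v_n$, so none of these points is critical.

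*Step 5: the contradiction.* Let $h$ be the local inverse of $f^k$ with $h(v_n)=x$, and put $\psi=(\varphi\circ h)\,(h')^2$. This function is holomorphic near $v_n$. By Step 3,
$$\psi(v_n+s)=\beta s^m+O(s^{m+1})\qquad\text{with }\beta\ne0,\ m\ge0.$$
By (4), $\psi\,\overline\varphi$ is real and nonnegative almost everywhere near $v_n$. By (5), however,
$$r^{1-m}\,(\psi\,\overline\varphi)(v_n+r\zeta)\longrightarrow\frac{\beta}{\overline{D_n}}\,\frac{\zeta^{m+1}}{|\zeta|^2}\qquad\text{in }L^1(\mathbb D).$$
The argument of this limit turns $m+1\ge1$ times around $0$, so the limit is not nonnegative almost everywhere. This is a contradiction. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* We may discard the maps that have a multiple critical point or a critical point with finite orbit. They form a countable union of algebraic subsets of $\mathrm{Rat}_d$, defined by a discriminant and by resultants. Two examples show that these subsets are proper, and hence null:

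- The map $z(z^{d-1}+1)/(z^{d-1}-1)$ has $2d-2$ distinct critical points, the roots of $z^{2d-2}-2(d-1)z^{d-1}-1$.
- The map $1+z^{-d}$ has only the critical points $0$ and $\infty$, and $0\mapsto\infty\mapsto1$. It sends $[1,\infty)$ injectively into $(1,2]$, so the orbit of $1$ is infinite.

Cover the maps with simple critical points by countably many charts $U$, on each of which the critical points are holomorphic functions $c_1,\dots,c_{2d-2}$ of the map. For $B$ in a countable base of open discs of $\hat{\mathbb C}$, put
$$E(U,i,B)=\{g\in U:\ g^n(c_i(g))\notin B\text{ for all }n\ge1\}.$$
These sets are closed in $U$, and there are countably many of them.

Let $f\in U$ be a remaining map for which the critical point $c=c_i(f)$ has $f(c)$ in an expanding set $K$. Since $c\notin K$, some $B$ is disjoint from $K$, and then $f\in E(U,i,B)$. By Lebesgue's density theorem, it suffices to show that $f$ is not a density point of $E(U,i,B)$.

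Choose the coordinate on the sphere so that $\infty\notin K\cup\{c\}$. Write the maps in $U$ as $f_a$, with $f_0=f$. Put $v(a)=f_a(c_i(f_a))$ and use the notation of Lemma 1. By Lemma 2 there is $u\in T$ with $L(u)\ne0$. Let a dot denote the derivative at $f$ along a curve with velocity $u$. Since $f'(c)=0$, the chain rule gives
$$\dot\xi_0=u(c),\qquad \dot\xi_n=f'(f^n(c))\,\dot\xi_{n-1}+u(f^n(c))\quad(n\ge1).$$
Therefore
$$\frac{\dot\xi_n}{D_n}=\sum_{j=0}^n\frac{u(f^j(c))}{D_j}\longrightarrow L(u)\ne0.$$
By Lemma 1, $f$ is not a density point of $E(U,i,B)$. ∎

*Proof of Theorem A.* Let $f$ be semi-hyperbolic. By Mañé's theorem, every compact forward invariant subset of $J(f)$ without critical points is expanding. Since $f$ is not hyperbolic, $J(f)$ contains a critical point.

For each critical point $c\in J(f)$, let
$$K_c=\overline{\{f^n(c):n\ge1\}}\subset J(f).$$
Non-recurrence gives $c\notin K_c$. Choose $c$ so that $K_c$ is minimal under inclusion among these finitely many sets. If $K_c$ contained a critical point $c'$, then $K_{c'}\subset K_c\setminus\{c'\}$, contrary to minimality. So $K_c$ is expanding. It contains the critical value $f(c)$, so $f$ belongs to the null set of Theorem B. ∎
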